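# Quasi Ornstein–Uhlenbeck processes by random sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Barndorff-Nielsen and Basse-O'Connor on existence and uniqueness of the stationary solution to a Langevin equation whose noise is measurable, integrable and has stationary increments. Stationarity is obtained from the law of large numbers, by sampling the noise at independent exponential lags. The continuity theorem on which the original proof rests is not needed, and continuity in $L^p$ is deduced afterwards from stationarity. Uniqueness is shown to hold pathwise.

## 1. Introduction

This note concerns the Langevin equation $\mathrm dX_t=-\lambda X_t\,\mathrm dt+\mathrm dN_t$ when the noise $N$ is only known to be measurable and integrable, with stationary increments. The main result of Barndorff-Nielsen and Basse-O'Connor [1], Theorem 2.1, says that the equation then has a stationary solution, unique in law, which they call a quasi Ornstein–Uhlenbeck (QOU) process. The paths of $N$ are allowed to be unbounded on every interval.

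The difficulty is that the solution is a pathwise Lebesgue integral of $N$, whereas the hypothesis of stationary increments concerns only finitely many times at once. In [1] this gap is closed by first proving that $N$ is continuous in $L^p$. A monotone class argument shows that $t\mapsto N_t$ is a Borel map into $L^p$ with separable range. The range is then covered by small balls and the Steinhaus lemma is applied, an idea credited there to Surgailis *et al.* [8]. The resulting continuity theorem is used to bound the moments of $N$, to approximate the integral by Riemann sums, and to obtain the continuity of the solution.

The proof below dispenses with this theorem and with the Riemann sums. The solution at time $t$ is the mean of $N_t-N_{t-\tau}$ over an exponential lag $\tau$. By the law of large numbers it is therefore a limit of finite averages of increments, and each such average is stationary. This argument needs no continuity of any kind. The mean exists by a pigeonhole argument, and continuity in $L^p$ follows at the end from stationarity.

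Section 2 fixes the definitions. The theorem is proved in Section 2.1, where the sources of the ingredients are also given. Two by-products are recorded in Section 2.2.

## 2. Langevin equations with measurable noise

Processes are real-valued, indexed by $\mathbb R$ and defined on a probability space $(\Omega,\mathcal F,P)$. A process $N$ is *measurable* if it is jointly measurable in $(t,\omega)$, and it has *finite $p$ moments* if $\|N_t\|_p<\infty$ for every $t$. It has *stationary increments* if the finite-dimensional distributions of $(N_{t+h}-N_h)_{t\in\mathbb R}$ do not depend on $h$. Equivalently, the joint law of finitely many increments is unchanged when all their endpoints are shifted by the same amount.

For $\lambda>0$, a *QOU process* driven by $N$ with parameter $\lambda$ is a stationary process $X$ almost all of whose paths are locally integrable and satisfy

$$
X_t=X_0-\lambda\int_0^tX_s\,\mathrm ds+N_t-N_0,\qquad t\in\mathbb R. \tag{2.1}
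$$

In [1] the equation is written without the term $N_0$. That form forces $N_0=0$, in which case the two equations agree.

Apart from the basic rules of Lebesgue integration, we use two textbook facts.

- *The law of large numbers.* If $\tau_1,\tau_2,\dots$ are independent with law $\mu$ and $f\in L^1(\mu)$, then $n^{-1}\sum_{j\le n}f(\tau_j)\to\int f\,\mathrm d\mu$ a.s.
- *Continuity of translation.* If $1\le p<\infty$ and $f\in L^p(\mathbb R)$, then $\int|f(s+h)-f(s)|^p\,\mathrm ds\to0$ as $h\to0$; see Rudin [6], Theorem 9.5.

### 2.1. Existence and uniqueness of the stationary solution

The following is Theorem 2.1 of [1], with uniqueness in law strengthened to pathwise uniqueness.

**Theorem 2.1.** *Let $\lambda>0$ and $1\le p<\infty$, and suppose that $N$ is measurable, with stationary increments and finite $p$ moments. Then the pathwise Lebesgue integral in*

$$
X_t=N_t-\lambda e^{-\lambda t}\int_{-\infty}^te^{\lambda s}N_s\,\mathrm ds,\qquad t\in\mathbb R, \tag{2.2}
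$$

*exists almost surely, and $X$ is a QOU process driven by $N$ with parameter $\lambda$. It has finite $p$ moments and is continuous in $L^p$. Every QOU process driven by $N$ with parameter $\lambda$ is indistinguishable from $X$, and in particular has the same law.*

**Proof.** Let $\mu(\mathrm du)=\lambda e^{-\lambda u}\,\mathrm du$ be the exponential law on $(0,\infty)$.

*Integrability.* The function $g(t)=\|N_t-N_0\|_p$ is finite, is Borel by Tonelli's theorem, and satisfies $\|N_t-N_s\|_p=g(t-s)$. Choose $K$ so large that $A=\{s\in[0,2]:g(s)\le K\}$ has Lebesgue measure greater than $3/2$. For $|t|\le1$, the sets $A$ and $A+t$ lie in a common interval of length $3$, so they meet. Thus $t=a-b$ with $a,b\in A$, and

$$
g(t)=\|N_a-N_b\|_p\le g(a)+g(b)\le2K.
$$

Splitting an arbitrary increment into steps of length at most $1$ gives $g(t)\le2K(1+|t|)$ for all $t$. Hence

$$
\mathrm E\int|N_t-N_{t-u}|^p\,\mu(\mathrm du)=\int g^p\,\mathrm d\mu<\infty,\qquad t\in\mathbb R. \tag{2.3}
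$$

Taking $t=1,2,\dots$, we see that, outside a single null set,

$$
\int_{-\infty}^te^{\lambda s}|N_s|\,\mathrm ds<\infty\qquad\text{for all }t\in\mathbb R. \tag{2.4}
$$

Redefine $N$ to be zero on that null set. Then (2.2) makes sense for every $\omega$, and the substitution $s=t-u$ turns it into

$$
X_t=\int(N_t-N_{t-u})\,\mu(\mathrm du). \tag{2.5}
$$

By (2.3) and Jensen's inequality, $X$ has finite $p$ moments.

*The equation.* By (2.4), the process $I_t=e^{-\lambda t}\int_{-\infty}^te^{\lambda s}N_s\,\mathrm ds$ has locally absolutely continuous paths, with $I'=N-\lambda I=X$ almost everywhere. So $X=N-\lambda I$ is measurable, has locally integrable paths, and satisfies

$$
X_t-X_0=N_t-N_0-\lambda(I_t-I_0)=N_t-N_0-\lambda\int_0^tX_s\,\mathrm ds.
$$

*Stationarity.* Take independent variables $\tau_1,\tau_2,\dots$ with law $\mu$ on a second probability space $(\Omega',\mathcal F',P')$. On the product of the two spaces put

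$$
X^n_t=\frac1n\sum_{j=1}^n(N_t-N_{t-\tau_j}),\qquad t\in\mathbb R.
$$

These are random variables because $N$ is measurable.

For fixed $\omega'$ the lags are constants, so $X^n$ is stationary under $P$, because $N$ has stationary increments. By Fubini's theorem it is stationary under $P\otimes P'$.

For fixed $\omega$ and $t$, the law of large numbers and (2.5) give $X^n_t\to X_t$ $P'$-a.s. By Fubini's theorem, $X^n_t\to X_t$ $(P\otimes P')$-a.s. for each $t$. The finite-dimensional distributions of $X$ are thus weak limits of shift-invariant ones, so $X$ is stationary.

*Continuity.* By stationarity and Tonelli's theorem, for all $t$ and $|h|\le1$,

$$
\mathrm E|X_{t+h}-X_t|^p=\mathrm E\int_0^1|X_{s+h}-X_s|^p\,\mathrm ds.
$$

The inner integral is at most $2^p\int_{-1}^2|X_s|^p\,\mathrm ds$, which has finite mean. In particular, almost every path of $1_{[-1,2]}X$ belongs to $L^p(\mathbb R)$, so by continuity of translation the inner integral tends to $0$ a.s. as $h\to0$. Dominated convergence gives $\|X_{t+h}-X_t\|_p\to0$.

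*Uniqueness.* Let $Y$ be another QOU process driven by $N$ with parameter $\lambda$, and put $D=Y-X$. Almost surely, $D_t=D_0-\lambda\int_0^tD_s\,\mathrm ds$ for all $t$, and hence $D_t=e^{-\lambda t}D_0$. Therefore

$$
D_0=e^{-\lambda n}Y_{-n}-e^{-\lambda n}X_{-n},\qquad n\ge1.
$$

Both terms tend to $0$ in probability, since the laws of $Y_{-n}$ and $X_{-n}$ do not depend on $n$. So $D_0=0$ a.s., and almost every path of $D$ vanishes identically. $\square$

**Remark 2.2.** Uniqueness in law also holds under two weaker notions of solution.

(i) The law of $X^n$, and hence that of $X$, depends only on $\lambda$ and the finite-dimensional distributions of $N$. So a QOU process driven by a measurable copy of $N$ on another probability space has the same law as $X$.

(ii) Suppose that $Y$ is stationary and measurable, with locally integrable paths, but satisfies (2.1) only almost surely for each fixed $t$. Then $\tilde Y_t=Y_0-\lambda\int_0^tY_s\,\mathrm ds+N_t-N_0$ is a modification of $Y$. By Fubini's theorem, almost surely $\tilde Y_s=Y_s$ for almost every $s$. Hence $\tilde Y$ is a QOU process in the above sense, and $Y$ is a modification of $X$.

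The individual devices in the proof are not new. Formula (2.5) is equation (2.3) of [1], and in Hilbert space it corresponds to the average vector of a helix in Masani [5]. The verification of (2.1) is the calculation made in [1], and the uniqueness argument is the usual one for stable linear equations. The pigeonhole step is the classical proof that measurable subadditive functions are locally bounded, and averaging over time is the classical way to pass from measurability to continuity; see Hille and Phillips [4], Chapters VII and X. Random sampling is a known tool for studying integrals of sample paths; cf. Samorodnitsky and Taqqu [7], Chapter 11. The contribution here is to combine these devices so that stationarity comes first and no continuity theorem for the noise is required.

Among related results, Cheridito *et al.* [3] treat fractional Brownian noise, and Viitasaari [9] characterizes the existence of stationary solutions for noises with continuous paths. Basse-O'Connor *et al.* [2], Section 2, extend the theorem of [1] to delay equations, with uniqueness up to modification among integrable solutions. We know of no earlier proof of Theorem 2.1 in full generality that avoids first establishing continuity of the noise.

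### 2.2. Consequences of the proof

The moment assumption entered the proof of existence and uniqueness only through (2.4). It can therefore be replaced by that condition on the paths.

**Corollary 2.3.** *Let $\lambda>0$, and let $N$ be a measurable process with stationary increments that satisfies (2.4) almost surely. Then (2.2) defines a QOU process driven by $N$ with parameter $\lambda$, and this process is unique up to indistinguishability.*

**Proof.** Formula (2.5) follows from (2.4), and the arguments for the equation, stationarity and uniqueness use no moments. $\square$

Finally, the continuity result from which the original proof starts can now be read off from the conclusion. Under the assumptions of Theorem 2.1, equation (2.1) gives

$$
\|N_t-N_s\|_p\le\|X_t-X_s\|_p+\lambda|t-s|\,\|X_0\|_p,
$$

so $N$ is continuous in $L^p$. Together with the bound $g(t)\le2K(1+|t|)$, this recovers Corollary A.3 of [1] for $p\ge1$.
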